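\documentclass[11pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\supp}{\textnormal{supp}}
\newcommand{\PSL}{\textnormal{PSL}}
\newcommand{\GL}{\textnormal{GL}}

\title{\textbf{Self-Dual Codes Achieving Capacity \\ with Polynomial-Time Decoding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

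\begin{document}
\maketitle

\begin{abstract}
We prove that asymptotically good self-dual codes can be decoded efficiently up to the Shannon limit.
For every finite field and every non-degenerate symmetric channel of capacity larger than $1/2$, there is a family of self-dual codes with linear minimum distance that can be decoded in polynomial time, after preprocessing, with exponentially small error probability.
Over the binary field the codes are doubly even, and the result covers every crossover probability below $0.11002\ldots$, which is best possible.
We also show that the capacity of an arbitrary symmetric channel is achieved by efficiently decodable codes whose distance and dual distance are both linear.
The proofs combine Drinfeld modular curves, expander graphs on their supersingular points, and a form of interpolation with hidden derivatives that leads to a decoder in every characteristic.
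\end{abstract}

\section{Introduction}

A linear code is \textit{self-dual} if it coincides with its dual for the standard inner product; see~\cite{NRS} for a general reference.
A recurring theme in the theory is that this strong constraint costs very little.
MacWilliams, Sloane and Thompson~\cite{MST} showed that binary self-dual codes meet the Gilbert--Varshamov bound, and over suitable fields self-dual codes even exceed it~\cite{St06,BS19}.
Gluesing-Luerssen and Ravagnani~\cite{GR} computed the average weight distribution of the codes with a given hull dimension, and found that over large fields a typical self-orthogonal code has essentially the distance properties of a typical linear code.
The same first moment computations show that, under maximum likelihood decoding, a typical self-dual code is reliable whenever the capacity of the channel exceeds its rate~$1/2$.

These results say nothing about how to decode.
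For unrestricted codes, Forney~\cite{Forney} showed in 1966 that capacity is achieved by asymptotically good codes with a polynomial-time decoder and exponentially small error probability.
His decoder starts from parity checks of small weight, as do the decoders of LDPC and expander codes.
In a self-dual code every parity check is a codeword, so an asymptotically good self-dual code has no such checks.
This leads to two questions.

\begin{itemize}\setlength\itemsep{0em}
\item[(Q1)] Does Forney's theorem hold for self-dual codes?
\item[(Q2)] Can a code be decoded efficiently up to capacity when all its parity checks have linear weight?
\end{itemize}

In this paper we answer both questions in the affirmative.
Theorem~\ref{thm:main} gives asymptotically good self-dual codes with a polynomial-time decoder and exponentially small error probability, over every finite field and for every symmetric channel of capacity larger than $1/2$.
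In even characteristic the channel has to satisfy a non-degeneracy condition, which is necessary and is automatic for $q\le4$.
Theorem~\ref{thm:dual} answers (Q2) for every symmetric channel and every rate below capacity.
As is customary for algebraic geometry codes, our decoders use a precomputed table of polynomial size.

To our knowledge, the earlier constructions fall short of (Q1) in the following ways.
A direct sum of self-dual codes of logarithmic length can be decoded up to capacity by brute force, but its distance is logarithmic and its error probability is only polynomially small.
Self-dual Reed--Muller codes achieve capacity~\cite{AS23}, but their distance is of order $\sqrt n$ and we know of no efficient decoder for them at constant noise.
The binary images of the self-dual algebraic geometry codes of~\cite{St06} are asymptotically good.
However, algebraic soft decoding~\cite{GS99,KV03} of such a code over $\F_Q$ at crossover probability~$\epsilon$ asks for
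\[
(\epsilon^2+(1-\epsilon)^2)^{\log_2Q}>\frac12+\frac1{\sqrt Q-1},
\]
which fails for every $Q$ once $\epsilon\ge0.04$.
The Shannon limit is $0.11002\ldots$.
Codes with a good dual and fast \textit{encoding} were studied in~\cite{BR25}.

Our self-dual code is obtained from a short self-dual code $I$ and a long code $U$ of very small rate.
In each block, the syndrome with respect to $I$ is a symbol of a word of $U$, while the component inside $I$ is controlled by $U^\perp$.
Near capacity, the channel leaves almost every syndrome possible.
So we have to decode $U$ from lists of size $|\Sigma|^{1-\varepsilon}$, where $\Sigma$ is its alphabet, and we also have to decode $U^\perp$.
For an algebraic geometry code with linear designed dual distance, the Drinfeld--Vl\u{a}du\c{t} bound restricts the method of~\cite{GS99} to lists of size about $|\Sigma|^{1/2}$.

We pass this limit by combining multivariate interpolation~\cite{CS03,PV05} with the \textit{hidden derivatives} of Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ}; see also~\cite{Jer26,HKS26}.
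Those works treat Reed--Solomon codes in large characteristic.
In small characteristic the resulting differential equation may have exponentially many solutions.
We isolate the right one by multiplying the received word by a random matrix of functions and linearizing at a place of large degree.
(Reduction at such a place goes back to~\cite{PV05}.)
This works only for codes whose dimension is much smaller than the genus.
We obtain such codes, with a decodable dual, by running the expander decoder of~\cite{SS96,Zemor} on a graph defined by automorphisms of the curve.

\paragraph*{Outline.}
In Section~\ref{sec:2} we fix the channel model and choose the short code.
In Section~\ref{sec:3} we construct $U$ and decode its dual.
Section~\ref{sec:4} shows how to decode $U$ from large lists.
Finally, in Section~\ref{sec:5} we assemble the self-dual codes and prove the two main theorems.

\section{Symmetric Channels and Short Codes}\label{sec:2}

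Throughout the paper, $q$ is a power of a prime $p$, entropies are taken to base $q$, and $\one$ is the all-one vector.

\begin{definition}\label{def:channel}
A \textbf{symmetric channel} is given by a pair of random variables $(Z,S)$, where $Z\in\F_q$ and $S$ takes finitely many values.
On input $x\in\F_q$ it outputs $(x+Z,S)$, and different uses are independent.
Its \textbf{capacity} is $1-H(Z\mid S)$.
It is \textbf{non-degenerate} if $(Z+a,S)$ and $(Z,S)$ have different distributions for all $a\in\F_q^*$.
\end{definition}

This model includes the $q$-ary symmetric and erasure channels and, up to equivalence, all binary-input symmetric channels with finite output.
If $q$ is even, then every self-dual code contains $\one$, so self-dual codes cannot be reliable on a degenerate channel.
A degenerate channel has $H(Z\mid S)\ge\log_qp$, and therefore has capacity at most $1/2$ when $q\le4$.

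\begin{definition}
A family of codes of lengths $n\to\infty$ is \textbf{efficiently decodable} on a channel if there are $\delta>0$ and a deterministic algorithm with the following property.
Given the channel output and a table of size $n^{O(1)}$ that depends only on the code and the channel, it runs in time $n^{O(1)}$ and, for every transmitted codeword, errs with probability at most $2^{-\delta n}$.
\end{definition}

The next lemma is the usual random coding argument.

\begin{lemma}\label{lem:inner}
Let $\theta,\varepsilon\in(0,1)$ satisfy $H(Z\mid S)<(1-\varepsilon)\theta$.
Let $(\mathbf z,\mathbf s)$ consist of $m$ independent copies of $(Z,S)$, and set
\[
\mT(\mathbf s)=\{z\in\F_q^m\mid \Pr(z\mid\mathbf s)\ge q^{-(1-\varepsilon)\theta m}\},
\qquad\text{so that}\quad|\mT(\mathbf s)|\le q^{(1-\varepsilon)\theta m}.
\]
There is $c>0$ such that the following hold for all large $m$ with $\theta m\in\mathbb Z$.
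\begin{itemize}\setlength\itemsep{0em}
\item[(a)] We have $\mathbf z\in\mT(\mathbf s)$ with probability at least $1-q^{-cm}$.
\item[(b)] There is a code $I\le\F_q^m$ of codimension $\theta m$ such that, with probability at least $1-q^{-cm}$, the vector $\mathbf z$ is the unique most likely element of $\mathbf z+I$ given $\mathbf s$.
\item[(c)] Suppose that $\theta=1/2$, that $8\mid m$, and that the channel is non-degenerate if $q$ is even.
Then $I$ can be taken self-dual, and doubly even if $q=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Chernoff's bound.
If $\mathbf z\in\mT(\mathbf s)$, then every vector at least as likely as $\mathbf z$ lies in $\mT(\mathbf s)$.
A uniformly random $I$ contains a given nonzero vector with probability at most $q^{-\theta m}$, and (b) follows from the union bound.

For (c), choose $I$ uniformly among the self-dual codes.
There are at least $q^{m-1}$ self-orthogonal vectors, and the nonzero ones all lie in the same number of self-dual codes, except for the multiples of $\one$ when $q$ is even; see~\cite[Thm.~2.12 and Prop.~4.6]{GR}.
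The analogous statement holds for doubly even codes and the at least $2^{m-2}$ doubly even vectors~\cite{MST}.
Hence every non-exceptional nonzero vector lies in $I$ with probability at most $q^{3-m/2}$, and the union bound applies again.
Finally, $\mathbf z+a\one$ is at least as likely as $\mathbf z$ with probability at most
$\big(\sum_{z,s}\sqrt{\Pr(z,s)\Pr(z+a,s)}\big)^m$.
By non-degeneracy, the base is smaller than $1$ for $a\ne0$.
\end{proof}

\section{Codes from Drinfeld Modular Curves}\label{sec:3}

\begin{notation}\label{not:Q}
In this section and the next we fix an integer $s\ge1$ and a real number $\varepsilon\in(0,1)$.
We let $r$ be a power of $q$ that is sufficiently large in terms of $q$, $s$ and $\varepsilon$, and we put $Q=r^2$ and $\lambda=Q^{-4}$.
Asymptotic notation refers to the parameter $N\to\infty$ introduced below, with $q,s,\varepsilon,r$ fixed.
For a divisor $G$ on a curve over $\F_Q$, its Riemann--Roch space is denoted by $L(G)$.
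\end{notation}

We rely on two known results.

\begin{theorem}[see~\cite{Drinfeld} and \mbox{\cite[Ch.~VII]{Gekeler}}]\label{thm:drinfeld}
Let $\mathfrak n\in\F_r[T]$ be irreducible of degree $u\ge2$.
The rank two Drinfeld modules of characteristic $T$ with a level-$\mathfrak n$ structure are parametrized by a smooth affine curve over $\F_r$.
The group $\GL_2(\F_{r^u})$ acts on it, and the scalars in $\F_r^*$ act trivially.
The geometric components form a torsor under $\F_{r^u}^*/\F_r^*$, on which a matrix acts through its determinant.
Each of them has genus $1+(r^u-r-1)(r^{2u}-1)/(r^2-1)$.
\end{theorem}

\begin{theorem}[see~\cite{Lub}]\label{thm:lub}
The simple groups $\PSL_2(\F)$, with $\F$ a finite field, have generating sets of bounded size whose Cayley graphs have a spectral gap bounded below by a positive absolute constant.
\end{theorem}

\begin{proposition}\label{prop:curve}
There is an absolute constant $K_0$ such that for infinitely many $N$ the following exist:
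a smooth projective geometrically irreducible curve $X$ over $\F_Q$ of genus $g\le\gamma:=\lceil3N/r\rceil$;
a set $\mP$ of $N$ rational points; and
$\F_Q$-automorphisms $\tau_1,\ldots,\tau_D$ of $X$ preserving $\mP$, with $Q^4\le D\le Q^{K_0}$, such that for all $S_1,S_2\subseteq\mP$
\begin{equation}\label{eq:mixing}
|\{(i,P)\mid P\in S_1,\ \tau_iP\in S_2\}|\le \frac{D|S_1||S_2|}{N}+\lambda D\sqrt{|S_1||S_2|}.
\end{equation}
\end{proposition}

\begin{proof}
Take $u$ odd in Theorem~\ref{thm:drinfeld}, and let $X$ be the smooth projective model of the quotient by the scalar matrices.
The group $\F_{r^u}^*/\F_r^*$ has odd order, so it permutes the components simply transitively.
Hence $X$ is geometrically isomorphic to the completion of one component.

Consider the supersingular Drinfeld module on which $T$ acts as $y\mapsto y^{Q}$.
The Frobenius of $\F_Q$ acts on its $\mathfrak n$-torsion as the scalar $T$, so all its level structures give $\F_Q$-rational points of~$X$.
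Its automorphism group is $\F_Q^*$, so these points number at least $r^u(r^{2u}-1)/(r+1)$.
They form at most two orbits of $\PSL_2(\F_{r^u})$, and we let $\mP$ be a largest one.
Then $g-1\le2N/(r-1)$, which gives $g\le\gamma$.

Finally, let the $\tau_i$ be the endpoints, with multiplicity, of all lazy walks of a suitable length $O(\log(1/\lambda))$ in the generators of Theorem~\ref{thm:lub}, with an absolute implied constant.
Their average has norm at most $\lambda$ on the functions on $\mP$ of mean zero, and \eqref{eq:mixing} follows from the Cauchy--Schwarz inequality.
Repeating the list if necessary ensures $D\ge Q^4$.
\end{proof}

Let $J=\lceil D/Q^2\rceil$.
We fix a $J\times D$ matrix over $\F_Q$, with columns $a_1,\ldots,a_D$, such that
\begin{itemize}\setlength\itemsep{0em}
\item[(i)] every nonzero vector in its kernel has weight larger than $8\lambda D$;
\item[(ii)] every nontrivial linear combination of its rows has at most $D/2$ zero entries.
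\end{itemize}
A random matrix violates (i) with probability at most $Q^{40\lambda D-J}$ and (ii) with probability at most $Q^J2^DQ^{-D/2}$, so such a matrix exists.

\begin{definition}\label{def:U}
Fix $O\in\mP$ and put $O_i=\tau_i^{-1}O$ and $\nu=4\gamma$.
The set of \textbf{blocks} is
\[
\mB=\{(i,P)\mid 1\le i\le D,\ P\in\mP\setminus\{O,O_i\}\}.
\]
Let $U_0$ be the space of the tuples of functions $v=(v_1,\ldots,v_D)$ of the form
\[
v_i=a_i\cdot w+(a_i\cdot w')\circ\tau_i\in L(\nu O+\nu O_i),\qquad w,w'\in L(\nu O)^J.
\]
We set $U=U_s=U_0^s$, so that $v_i\in L(\nu O+\nu O_i)^s$ for $v\in U$.
We view $U$ as a code in $(\F_Q^s)^\mB$ by putting $v_b=v_i(P)$ for $b=(i,P)$.
\end{definition}

Evaluation is injective because $2\nu<N-2$.
The \textbf{block weight} of a word is its number of nonzero blocks.
We write $\langle\cdot,\cdot\rangle$ for the trace to $\F_q$ of the standard inner product over $\F_Q$, and take duals with respect to this form.

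\begin{proposition}\label{prop:U}
Let $\rho=\lfloor\lambda N\rfloor$, so that $\rho\ge Q^{-K}|\mB|$ for the absolute constant $K=K_0+5$.
\begin{itemize}\setlength\itemsep{0em}
\item[(a)] We have $\dim_{\F_Q}U\le20s\gamma D/Q^2\le|\mB|/Q$.
\item[(b)] Every nonzero $v\in U$ has $v_i\ne0$ for at least $D/4$ indices $i$, and has block weight at least $|\mB|/5$.
\item[(c)] Every word $u$ of block weight at most $\rho$ can be computed in polynomial time from the linear form $\langle u,\cdot\rangle$ on $U$.
In particular, every nonzero word of $U^\perp$ has block weight larger than $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from $\dim U_0\le2J(\nu+1)$.
In (b) and (c) we may assume that $s=1$.

(b) Suppose that $v_i=0$ for more than $3D/4$ indices.
By~\eqref{eq:mixing}, we have $O_i=O$ for at most $(\lambda+1/N)D$ indices.
Hence $v_i=0$ and $O_i\ne O$ for more than $D/2$ indices.
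For these, the two summands of $v_i$ have no common pole, so $a_i\cdot w$ and $a_i\cdot w'$ are constant.
Property (ii), applied modulo constants, shows that $w$ and $w'$ are constant.
Then $v_i=a_i\cdot(w+w')$ for all $i$, and (ii) gives $v=0$.
The bound on the block weight follows because a nonzero $v_i$ has at most $2\nu$ zeros.

(c) Regard $(i,P)$ as an edge from the left vertex $P$ to the right vertex $\tau_iP$, and extend $u$ by zero to the edges outside $\mB$.
The \textit{local syndrome} of a vertex is $\sum a_iu_{(i,P)}\in\F_Q^J$, summed over its $D$ edges.
It is zero at $O$, and it is nonzero for at most $\rho$ vertices on each side.
Taking $w'=0$, we know the inner product of each coordinate of the vector of left local syndromes with every function in $L(\nu O)$, evaluated on $\mP\setminus\{O\}$.
The basic algorithm for algebraic geometry codes~\cite{SV90} recovers a vector of weight at most $(\nu-3g)/2$ from these data, and $\rho\le\gamma/2\le(\nu-3g)/2$.
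So we obtain all left local syndromes, and likewise all right ones.

We now argue as in~\cite{Zemor}, starting from the estimate $0$ for $u$.
Suppose that the estimate is wrong only on edges that meet a set $S_1$ of at most $\lambda N$ vertices on one side.
Let each vertex on the other side replace its $D$ values by a closest vector with the correct local syndrome.
Let $S_2$ be the set of vertices at which the result is wrong.
By (i), each of them has more than $4\lambda D$ edges to $S_1$, so~\eqref{eq:mixing} gives
$4\lambda|S_2|\le\lambda|S_2|+\lambda\sqrt{|S_1||S_2|}$.
Thus $|S_2|\le|S_1|/9$, and alternating between the two sides yields $u$ after $O(\log N)$ rounds.
\end{proof}

\section{Decoding from Large Lists}\label{sec:4}

In this section we recover a word of $U$ from lists of size $Q^{(1-\varepsilon)s}$.
The first four lemmas concern a single index $i\in\{1,\ldots,D\}$.

\begin{notation}\label{not:par}
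We put $G=4\nu O+\nu O_i$, which has degree $20\gamma$, and
\[
d=\Big\lfloor\frac r{2500s}\Big\rfloor,\qquad \mu=\Big\lfloor\frac{Nd}2\Big\rfloor,\qquad M=(p+2)d^3,\qquad \kappa=\Big\lfloor\frac\gamma M\Big\rfloor.
\]
Let $\xi$ be a function whose only pole is $O$, of order $2g$ or $2g+1$ and prime to $p$.
It is separating, and we write $\partial^j$ for the $j$-th Hasse derivative with respect to $\xi$.
For a tuple of functions $f=(f_1,\ldots,f_s)$ we let $\hat f=(\partial^jf_l)_{l,j}$, where $1\le l\le s$ and $0\le j\le d$.
We use a matching tuple of variables $Y=(Y_{l,j})$.
\end{notation}

At a place $E\ne O$ that is not a zero of $\mathrm d\xi$, the completed local ring is $\F_E[[t]]$, where $\F_E$ is the residue field and $t=\xi-\xi(E)$.
There, $\partial^j$ is the Hasse derivative in $t$.

\begin{lemma}\label{lem:poles}
There is an effective divisor $\Delta$ of degree at most $30\gamma$, whose support consists of $O$, $O_i$ and the zeros of $\mathrm d\xi$, such that $\partial^jL(G)\subseteq L(G+j\Delta)$ for all $j$.
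\end{lemma}

\begin{proof}
Let $P$ be one of these places, with local parameter $t$.
Let $m_P\ge0$ be the pole order of $\xi$ and $w_P$ the order of $\mathrm d\xi$ at $P$, and put $e=m_P+|w_P|+2$.
Consider
\[
y'=t^{-e-w_P}\big(\xi(t+t^ey)-\xi(t)\big)
\]
as a power series in $y$.
The coefficient of $y$ is a unit.
For $k\ge2$, the coefficient of $y^k$ has order at least $-m_P-k+(k-1)e-w_P\ge0$.
Hence $y$ is a power series in $y'$ with integral coefficients.
For a function $f$, the coefficients of $f(t+t^ey)$ in $y$ have order at least $\textnormal{ord}_Pf$, and so do its coefficients in $y'$.
The latter are $t^{j(e+w_P)}\partial^jf$.
We may therefore give $P$ the multiplicity $m_P+2|w_P|+2$ in $\Delta$.
Since $\mathrm d\xi$ has a pole of order at most $2g+2$ and at most $4g$ zeros, $\deg\Delta\le22g+9$.
\end{proof}

The following is our version of interpolation with hidden derivatives~\cite{BCPZZ}.
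For a polynomial $\Theta$ in $Y$, we denote by $\Theta^{(\alpha)}$ its Hasse derivative with multi-index $\alpha$.

\begin{lemma}\label{lem:interp}
Given sets $\Lambda_P\subseteq\F_Q^s$ of size at most $Q^{(1-\varepsilon)s}$ for $P\in\mP\setminus\supp\,\Delta$, one can compute in polynomial time a nonzero polynomial $\Theta\in L(\mu O)[Y]$, of degree at most $d^2$ in each variable, such that for all $f\in L(G)^s$:
\begin{itemize}\setlength\itemsep{0em}
\item[(a)] $\Theta^{(\alpha)}(\hat f)\in L(\mu O)$ for every $\alpha$;
\item[(b)] $\Theta(\hat f)=0$ whenever $f(P)\in\Lambda_P$ for at least $N/2$ points $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $Y_{l,j}$ the weight $j$, and let $\omega(W)$ be the number of monomials in $Y_{1,1},\ldots,Y_{1,d}$ of weight at most $W$.
For all $y>0$ we have
\[
\omega(W)\le\exp(yW)\prod_{j\ge1}\big(1-\exp(-jy)\big)^{-1}\le\exp\Big(yW+\frac{\pi^2}{6y}\Big).
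\]
Hence $\omega(d^2)\le14^d$.
As $\omega(0)=1$, some $W\in\{0,d,\ldots,d^2-d\}$ satisfies $\omega(W+d)\le14\,\omega(W)$.

We allow the monomials that, for each $l$, have degree less than $d^2$ in $Y_{l,0}$ and weight at most $W$ in $Y_{l,1},\ldots,Y_{l,d}$.
Their coefficients are taken in $L(G^*)$, where
$G^*=\mu O-2sd^2G-sd^2\Delta$.
These monomials and their divisors have degree at most $2sd^2$ and weight at most $sd^2$, so (a) follows from Lemma~\ref{lem:poles}.
Since $70sd^2\gamma\le Nd/8$, the Riemann--Roch theorem gives $\dim L(G^*)\ge Nd/4$.
The number of unknowns is thus at least
\[
\tfrac14Nd\cdot d^{2s}\,\omega(W)^s.
\]

For each $P$ and each $a\in\Lambda_P$, expand the coefficients of $\Theta$ in $t=\xi-\xi(P)$ and substitute
\begin{equation}\label{eq:taylor}
Y_{l,0}=a_l-\sum_{j=1}^d(-t)^jY_{l,j}\qquad(1\le l\le s).
\end{equation}
We require the result to vanish modulo $t^{d+1}$.
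The substitution raises the weight of a monomial by at most the power of $t$ that it introduces.
So this amounts to at most $(d+1)\,\omega(W+d)^s$ linear conditions over $\F_Q$.
The total number of conditions is at most
\[
NQ^{(1-\varepsilon)s}(d+1)\,14^s\,\omega(W)^s.
\]
As $d^2\ge Q/(5000s)^2$ and $Q$ is large, there is a nonzero solution $\Theta$.

By Taylor's formula, $f_l(P)=\sum_{j\ge0}(-t)^j\partial^jf_l$.
Thus if $f(P)=a$, then $\hat f$ satisfies~\eqref{eq:taylor} modulo $t^{d+1}$, and $\Theta(\hat f)$ vanishes to order at least $d+1$ at $P$.
In the situation of (b), the function $\Theta(\hat f)\in L(\mu O)$ has more than $\mu$ zeros, and is therefore zero.
\end{proof}

We next turn the equation $\Theta(\hat f)=0$ into an additive one.

\begin{lemma}\label{lem:linear}
Let $f\in L(G)^s$ satisfy $\Theta(\hat f)=0$.
There are a multi-index $\alpha$ and a power $k\le d^2$ of $p$ such that $\Psi=\Theta^{(\alpha)}$ satisfies
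\begin{equation}\label{eq:lowest}
\Psi(\hat f+Y)=\sum_{l,j}c_{l,j}Y_{l,j}^k+(\text{terms of degree larger than }k),
\end{equation}
where the $c_{l,j}\in L(\mu O)$ are not all zero.
Set $\Phi(w)=\sum_{l,j}c_{l,j}(\partial^jw_l)^k$.
Let $E\notin\supp\,\Delta$ be a place, and suppose that $f=f^0+w$, where $w\in L(G)^s$ vanishes to order at least $M$ at $E$.
Then in $\F_E[[t]]$ we have
\begin{equation}\label{eq:linear}
\Psi(\hat f^0)+\Phi(w)\equiv0\pmod{t^{(k+1)(M-d)}}.
\end{equation}
Moreover, the map $\Phi$ on $t^M\F_E[[t]]^s$, modulo this power of $t$, can be computed from $\Theta,\alpha,k$ and $f^0$.
\end{lemma}

\begin{proof}
Consider the nonzero homogeneous part of least degree of $\Theta(\hat f+Y)$, which has positive degree.
Let $k$ be the largest power of $p$ that divides all exponents occurring in it.
Choose a monomial $Y^\beta$ of this part and a variable whose exponent in $Y^\beta$ is not divisible by $pk$.
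Let $\alpha$ be obtained from $\beta$ by lowering this exponent by $k$.
All terms of $\Psi(\hat f+Y)$ then have degree at least $k$.
In those of degree $k$ all exponents are divisible by $k$, so they are $k$-th powers of variables.
The term coming from $Y^\beta$ is nonzero by Lucas's theorem.
Together with Lemma~\ref{lem:interp}(a), this proves~\eqref{eq:lowest}.

The entries of $\hat w$ are divisible by $t^{M-d}$, so substituting $Y=-\hat w$ in~\eqref{eq:lowest} gives~\eqref{eq:linear}.
Finally, $c_{l,j}$ is the value at $\hat f$ of a Hasse derivative of $\Psi$.
Evaluating at $\hat f^0$ instead changes it by a multiple of $t^{M-d}$, which does not affect $\Phi(w)$ modulo $t^{(k+1)(M-d)}$.
\end{proof}

To make~\eqref{eq:linear} informative we use a random change of variables.

\begin{definition}\label{def:twist}
Choose a place $E\notin\supp\,\Delta$ of degree $\kappa$ uniformly at random.
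Then choose $h\in L(\nu O-ME)$ and $h_2,\ldots,h_s,h_2',\ldots,h_s'\in L(\nu O)$ uniformly and independently.
The \textbf{twist} $\Gamma$ is the $s\times s$ matrix of functions defined by
\[
\Gamma y=h\cdot(y^*,\ y_2+h_2'y^*,\ \ldots,\ y_s+h_s'y^*),\qquad\text{where }y^*=y_1+\sum_{l\ge2}h_ly_l.
\]
\end{definition}

Note that $\Gamma$ maps $L(\nu O+\nu O_i)^s$ to tuples in $L(G)^s$ that vanish to order at least $M$ at $E$.
At a point $P\in\mP\setminus\{O\}$, the matrix $\Gamma(P)$ is invertible if $h(P)\ne0$ and is zero otherwise.

\begin{lemma}\label{lem:twist}
Fix $k$ and $\Phi$ as in Lemma~\ref{lem:linear}, and fix a nonzero $y\in L(\nu O+\nu O_i)^s$.
Over the choice of $E$ and $\Gamma$, the probability that $\Phi(\Gamma y)\equiv0\pmod{t^{(k+1)(M-d)}}$ is at most $Q^{-\kappa/2}$.
\end{lemma}

\begin{proof}
Choose $l$ such that some $c_{l,j}$ is nonzero, and take the largest such $j$.
Since $\kappa$ grows linearly with $N$, the Hasse--Weil bound gives at least $Q^\kappa/(2\kappa)$ choices for $E$.
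At most $\mu+2\nu$ of them are zeros of $c_{l,j}$ or of $y$.
Fix any other $E$.

As $\nu-2M\kappa>2g-2$, the Riemann--Roch theorem shows that, modulo $t^{2M}$, the functions $h_2,\ldots,h_s'$ are uniform in $\F_E[[t]]$ and $h$ is uniform in $t^M\F_E[[t]]$.
So $y^*$ is a unit except with probability $Q^{-\kappa}$, and then $hy^*$ is uniform in $t^M\F_E[[t]]$ modulo $t^{2M}$.
It has order exactly $M$ except with probability $Q^{-\kappa}$.
In that case the functions $h_2',\ldots,h_s'$ make the other entries of $\Gamma y$ uniform and independent.
Thus $\Gamma y$ modulo $t^{2M}$ is within total variation distance $2Q^{-\kappa}$ of a uniform element of $(t^M\F_E[[t]]/t^{2M})^s$.

The map $\Phi$ modulo $t^{(k+1)(M-d)}$ is well defined and additive on this group.
Choose $e$ with $M\le e<M+pd$ that is congruent to $j$ modulo the least power of $p$ exceeding $d$.
Then $\binom ej\equiv1\pmod p$.
If $w$ has $l$-th entry $at^e$ with $a\in\F_E^*$ and all other entries zero, then $\Phi(w)$ has order exactly $k(e-j)$.
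This is less than $k(M+pd)\le(k+1)(M-d)$, because $k\le d^2$ and $M=(p+2)d^3$.
So the kernel has index at least $Q^\kappa$.
Altogether the probability is at most $(2\kappa(\mu+2\nu)+3)Q^{-\kappa}\le Q^{-\kappa/2}$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:lists}
Let $\Xi_b$, for $b\in\mB$, be independent and identically distributed random subsets of $\F_Q^s$ of size at most $Q^{(1-\varepsilon)s}$, each containing $0$ with probability at least $0.99$.
Let $A_b$ be uniformly random $\F_q$-linear automorphisms of $\F_Q^s$, independent of each other and of the $\Xi_b$.
Let $v\in U$ be arbitrary, possibly depending on all of these.
There is a randomized polynomial-time algorithm that recovers $v$ from the lists
\[
\Lambda_b=v_b+A_b\Xi_b\qquad(b\in\mB)
\]
with probability $1-2^{-\Omega(N)}$.
Its random choices and its tables do not depend on the input lists.
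\end{theorem}

\begin{proof}
We add the index $i$ to the objects introduced above.

1) For each $i$, choose independently $E_i$ and $\Gamma_i$ as in Definition~\ref{def:twist}, and a uniform $f_i^0\in L(G_i)^s$.
For $b=(i,P)$ with $P\notin\supp\,\Delta_i$, form the list
\[
\Lambda_b'=\begin{cases}f_i^0(P)+\Gamma_i(P)\Lambda_b&\text{if }\Gamma_i(P)\ne0,\\ f_i^0(P)+A_b'\Xi_b'&\text{if }\Gamma_i(P)=0,\end{cases}
\]
where $(A_b',\Xi_b')$ is a fresh independent copy of $(A_b,\Xi_b)$.
Let $f_i=f_i^0+\Gamma_iv_i$.
The $f_i$ are uniform and independent of the $E_i,\Gamma_i,A_b,\Xi_b,A_b',\Xi_b'$.
The set $\Lambda_b'-f_i(P)$ equals $\Gamma_i(P)A_b\Xi_b$ or $A_b'\Xi_b'$.
For every value of the twists, these sets are independent copies of $A_b\Xi_b$.
Therefore
\begin{equation}\label{eq:indep}
\text{the family $(f_i,\Lambda_b')$ is independent of the family $(E_i,\Gamma_i)$.}
\end{equation}

2) Compute $\Theta_i$ from the lists $\Lambda_b'$ by Lemma~\ref{lem:interp}.
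For each $i$ there are at least $N-30\gamma$ lists, and each contains $f_i(P)$ with probability at least $0.99$.
By Chernoff's bound, with probability $1-2^{-\Omega(N)}$ we have $\Theta_i(\hat f_i)=0$ for all $i$.
Condition on values of $(f_i,\Lambda_b')$ for which this holds.
This fixes $\alpha_i$, $k_i$ and $\Phi_i$ in Lemma~\ref{lem:linear}.

3) The algorithm tries each of the boundedly many possibilities for $(\alpha_i,k_i)_{i\le D}$.
For each, it writes down the $D$ congruences~\eqref{eq:linear} with $w=\Gamma_iv_i$.
They form an $\F_p$-linear system of polynomial size in the unknown $v\in U$.
If the solution is unique, it is kept as a candidate.

For the correct choice, $v$ is a solution.
If there is another one, then some nonzero $v'\in U$ satisfies $\Phi_i(\Gamma_iv_i')\equiv0$ for all $i$.
By~\eqref{eq:indep}, Lemma~\ref{lem:twist} and Proposition~\ref{prop:U}(b), a given $v'$ does so with probability at most $Q^{-\kappa D/8}$.
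Since $M\le(p+2)r^3$, $Q^2=r^4$ and $r$ is large, Proposition~\ref{prop:U}(a) gives $\dim U\le\kappa D/16$.
So $v$ is a candidate except with probability $Q^{-\kappa D/16}$.

4) The algorithm outputs a candidate that lies in at least $0.9|\mB|$ of the lists $\Lambda_b$.
The word $v$ does so with probability $1-2^{-\Omega(N)}$.
Suppose that $v+v'$ does so as well, where $0\ne v'\in U$.
By Proposition~\ref{prop:U}(b), we then have $0\ne v_b'\in A_b\Xi_b$ for at least $|\mB|/10$ blocks.
These events are independent, and each has probability at most $2Q^{-\varepsilon s}$.
The probability that such a $v'$ exists is at most
$Q^{|\mB|/Q}\,2^{|\mB|}\,(2Q^{-\varepsilon s})^{|\mB|/10}=2^{-\Omega(N)}$.
\end{proof}

\section{Self-Dual Codes at the Shannon Limit}\label{sec:5}

Fix a symmetric channel of capacity larger than $1/2$, non-degenerate if $q$ is even.
Choose $\varepsilon$ and $c$ as in Lemma~\ref{lem:inner} with $\theta=1/2$.
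Then choose an even integer $s>2K$ with $2cs>K+1$, where $K$ is the absolute constant of Proposition~\ref{prop:U}, and finally choose $r$ large.

\begin{notation}\label{not:inner}
Let $m=2s\log_qQ$, which is a multiple of $8$, and let $n=m|\mB|$.
Let $I\le\F_q^m$ be the self-dual code of Lemma~\ref{lem:inner}(c), and fix an $\F_q$-linear surjection $\sigma_0:\F_q^m\to\F_Q^s$ with kernel $I$.
For $A_b$ as in Theorem~\ref{thm:lists}, define
\[
\sigma:\F_q^n=(\F_q^m)^\mB\to(\F_Q^s)^\mB,\qquad\sigma(x)_b=A_b\sigma_0(x_b).
\]
Let $\iota$ be its adjoint, so that $\iota(u)\cdot x=\langle u,\sigma(x)\rangle$.
Since $I=I^\perp$, the map $\iota$ is an isomorphism from $(\F_Q^s)^\mB$ onto $I^\mB$, and it preserves block weight.
If $q$ is odd we put $U'=U$.
If $q$ is even we put $o=\iota^{-1}(\one)$ and $U'=\{v\in U\mid\langle o,v\rangle=0\}$.
\end{notation}

\begin{lemma}\label{lem:selfdual}
There is a self-dual code $C\le\F_q^n$, doubly even if $q=2$, with $\sigma(C)=U'$ and $C\cap I^\mB=\iota(U'^\perp)$.
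\end{lemma}

\begin{proof}
Choose an $\F_q$-linear map $\varphi:U'\to\F_q^n$ with $\sigma\varphi(v)=v$.
If $q$ is even, then
$\varphi(v)\cdot\varphi(v)=(\one\cdot\varphi(v))^2=\langle o,v\rangle^2=0$.
In either parity there is thus a bilinear form $B$ on $U'$ with
\[
\varphi(v)\cdot\varphi(v')=B(v,v')+B(v',v).
\]
Choose an $\F_q$-linear map $\psi:U'\to(\F_Q^s)^\mB$ with $\langle\psi(v),v'\rangle=-B(v,v')$ for $v,v'\in U'$, and set
\[
C=\{\varphi(v)+\iota(\psi(v)+u)\mid v\in U',\ u\in U'^\perp\}.
\]
This code has dimension $n/2$, and the inner product of two of its words is
\[
\varphi(v)\cdot\varphi(v')+\langle\psi(v)+u,v'\rangle+\langle\psi(v')+u',v\rangle=0.
\]
If $q=2$, then $x\mapsto\wt(x)/2\bmod2$ is a quadratic form on the vectors of even weight.
Its polar form is the inner product, and it vanishes on $I^\mB$.
We may take $B$ with $B(v,v)=\wt(\varphi(v))/2\bmod 2$.
The value of the form on a word of $C$ is then $B(v,v)+\langle\psi(v)+u,v\rangle=0$.
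\end{proof}

\begin{lemma}\label{lem:allone}
With probability $1-2^{-\Omega(N)}$ over the $A_b$, every nonzero word of $U'^\perp$ has block weight larger than $\rho/2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:U}(c) we may assume that $q$ is even, so that $U'^\perp=U^\perp+\F_q\,o$.
It suffices to show that $o+U^\perp$ contains no word of block weight at most $\rho/2$.
There are at most $(6Q^{K+s})^{\rho/2}$ such words.
The blocks of $o$ are independent and uniform among the nonzero vectors.
If we fix all but $\rho$ of them, then at most one choice of the others puts $o$ in a given coset of $U^\perp$.
So the probability of failure is at most $(6Q^{K+s})^{\rho/2}(Q^s-1)^{-\rho}$, which is $2^{-\Omega(N)}$ because $s>2K$.
\end{proof}

We are now ready to answer (Q1).

\begin{theorem}\label{thm:main}
Consider a symmetric channel over $\F_q$ of capacity larger than $1/2$, non-degenerate if $q$ is even.
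There are $\delta>0$ and an efficiently decodable family of self-dual codes $C\le\F_q^n$, with $n\to\infty$, of minimum distance at least $\delta n$.
If $q=2$, the codes can be taken doubly even.
\end{theorem}

\begin{proof}
Let $C$ be the code of Lemma~\ref{lem:selfdual}, and suppose that the conclusion of Lemma~\ref{lem:allone} holds.
A word $x\in C$ with $\sigma(x)\ne0$ has at least $|\mB|/5$ nonzero blocks, by Proposition~\ref{prop:U}(b).
Any other nonzero word lies in $\iota(U'^\perp)$ and has more than $\rho/2$ nonzero blocks.
So the minimum distance is $\Omega(n)$.

Suppose that $y=x+z$ is received with side information $(\mathbf s_b)_{b\in\mB}$, where $x\in C$.
The decoder first replaces $y$ by a fixed representative of $y+C$.
This changes $x$ but not $z$, and makes the outcome independent of the transmitted word.
It then finds $z$ in three steps.

1) Let $v=\sigma(x)\in U$.
The decoder forms the lists
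\[
\Lambda_b=A_b\sigma_0\big(y_b-\mT(\mathbf s_b)\big)=v_b+A_b\Xi_b,\qquad\text{where }\Xi_b=\sigma_0\big(z_b-\mT(\mathbf s_b)\big).
\]
We have $|\Xi_b|\le q^{(1-\varepsilon)m/2}=Q^{(1-\varepsilon)s}$, and $0\in\Xi_b$ with probability at least $0.99$ by Lemma~\ref{lem:inner}(a).
So Theorem~\ref{thm:lists} recovers $v$ with probability $1-2^{-\Omega(N)}$.

2) The decoder now knows $\sigma(z)=\sigma(y)-v$, and hence each coset $z_b+I$.
Let $\tilde z_b$ be a most likely element of this coset.
The events $\tilde z_b\ne z_b$ are independent, and each has probability at most $q^{-cm}=Q^{-2cs}<Q^{-K-1}$.
Since $\rho\ge Q^{-K}|\mB|$, with probability $1-2^{-\Omega(N)}$ we have $z-\tilde z=\iota(u)$ for a word $u$ of block weight at most $\rho/4$.

3) For every $x'\in C$ we have $(y-\tilde z)\cdot x'=\iota(u)\cdot x'=\langle u,\sigma(x')\rangle$.
So the decoder knows the form $\langle u,\cdot\rangle$ on $U'$.
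It tries each of the at most $q$ extensions of this form to $U$ and applies Proposition~\ref{prop:U}(c).
By Lemma~\ref{lem:allone}, $u$ is the only word of block weight at most $\rho/4$ with the given form on $U'$.
This yields $u$, and hence $z$.

The total probability of failure, including that of Lemma~\ref{lem:allone}, is $2^{-\Omega(n)}$.
It is taken over the noise, the $A_b$, and the random choices in Theorem~\ref{thm:lists}.
By averaging, we can fix the $A_b$ and these choices so that the distance bound holds and the error probability over the noise is $2^{-\Omega(n)}$.
We store them in the table, together with bases of $C$ and of the Riemann--Roch spaces used, and the required local expansions.
All of this has polynomial size.
\end{proof}

\begin{corollary}
Let $\epsilon_0=0.11002\ldots$ be the crossover probability at which the binary symmetric channel has capacity $1/2$.
For every $\epsilon<\epsilon_0$ there is an asymptotically good family of doubly even self-dual codes that is efficiently decodable at crossover probability $\epsilon$.
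\end{corollary}

By the converse to Shannon's theorem, $\epsilon_0$ cannot be increased.
The same tools answer (Q2), with no restriction on the capacity.

\begin{theorem}\label{thm:dual}
Consider any symmetric channel over $\F_q$, and let $R>0$ be smaller than its capacity.
There are $\delta>0$ and an efficiently decodable family of codes $C\le\F_q^n$ of rate at least $R$ such that both $C$ and $C^\perp$ have minimum distance at least $\delta n$.
\end{theorem}

\begin{proof}
Choose a rational number $\theta$ with $H(Z\mid S)<\theta<1-R$, and choose $\varepsilon$ and $c$ as in Lemma~\ref{lem:inner}.
Take integers $s,s'$ with $s/(s+s')=\theta$ and $cs>K+1$.
Let $r$ be large in terms of these parameters, and let $m=(s+s')\log_qQ$.
Let $I$ be as in Lemma~\ref{lem:inner}(b), and define $\sigma$ as in Notation~\ref{not:inner}.
Choose a blockwise $\F_q$-linear map $\sigma':\F_q^n\to(\F_Q^{s'})^\mB$ such that $(\sigma,\sigma')$ is bijective, and set
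\[
C=\{x\in\F_q^n\mid\sigma(x)\in U_s,\ \sigma'(x)\in U_{s'}^\perp\}.
\]
By Proposition~\ref{prop:U}(a), its rate is at least $1-\theta-1/Q\ge R$.
Up to invertible maps on each block, $C$ is $U_s\oplus U_{s'}^\perp$ and $C^\perp$ is $U_s^\perp\oplus U_{s'}$.
Both have linear distance by parts (b) and (c) of Proposition~\ref{prop:U}.

Steps 1) and 2) of the previous proof give $\tilde z$ such that $\sigma(z-\tilde z)=0$ and $z-\tilde z$ has at most $\rho$ nonzero blocks.
The words $\sigma'(z-\tilde z)$ and $\sigma'(y-\tilde z)$ define the same linear form on $U_{s'}$.
So Proposition~\ref{prop:U}(c) recovers $\sigma'(z-\tilde z)$, and hence $z$.
We conclude by averaging as before.
\end{proof}

In particular, for every crossover probability below $1/2$ there are efficiently decodable binary codes of positive rate all of whose nonzero parity checks have linear weight.

\begin{remark}
We close by noting what the theorems do not provide.
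They are existence results for infinitely many lengths, and we make no claim about the time needed to construct the codes and their tables.
The constants are very large.
As in Forney's construction, the value of $\delta$ that we obtain tends to zero with the gap to capacity.
We do not know whether self-dual codes on the Gilbert--Varshamov bound can be decoded efficiently up to capacity.
\end{remark}

\end{document}
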